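\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Third-order equations on the torus: a short proof]
{A short proof of local well-posedness and parabolic smoothing for fully
nonlinear third-order equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy proved that the equation $\p_t u=F(\p_x^3u,\p_x^2u,\p_xu,u,x,t)$ on the torus
is locally well-posed in $H^k$, $k>\frac{19}{2}$, and infinitely smoothing, in one
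direction of time, provided that the dispersion and an averaged diffusion
coefficient do not vanish initially. We give a short self-contained proof, valid
for every real $k\geq 8$. It rests on one weighted $L^2$ inequality, which is
applied to derivatives of integer order and to the undifferentiated difference of
two solutions. The same proof covers the dispersive case, in which the averaged
diffusion vanishes identically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T:=\R/2\pi\Z$. This paper is about the Cauchy problem for
\begin{equation}\label{Eqn:Main}
\p_t u=F(\vec u,t),\qquad \vec u:=(\p_x^3u,\p_x^2u,\p_xu,u,x),
\end{equation}
where $u$ is real-valued and $F=F(\omega_3,\omega_2,\omega_1,\omega_0,x,t)$ is any
real $\cC^\infty$ function on $\R^4\times\T\times\R$. A \emph{solution} on an
interval $I\ni0$ is a function $u\in\cC(I,H^k)$ such that
\begin{equation}\label{Eqn:Int}
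u(t)=u(0)+\int_0^tF(\vec u(t'),t')\,dt',\qquad t\in I.
\end{equation}
Here $\|f\|_{H^k}^2:=\sum_{\xi\in\Z}\jp{\xi}^{2k}|\hat f(\xi)|^2$ and
$\jp{\xi}:=(1+\xi^2)^{1/2}$. We always have $k\geq8$, so \eqref{Eqn:Int} is an
identity between continuous functions.

We first recall some earlier results. On the real line, semilinear equations were
solved in weighted Sobolev spaces in \cite{KPV}. Fully nonlinear equations were
treated in \cite{CKS} under a pointwise sign condition on $\p_{\omega_2}F$, and in
\cite{AAW}, in $H^7(\R)$, under a structural condition on
$\p_{\omega_2}F/\p_{\omega_3}F$. On the torus, it was shown in \cite{AW} that linear
equations are governed by the average of this ratio; several quasilinear models
were solved there too. Quasilinear Hamiltonian equations were solved in \cite{Ian}
by paradifferential calculus. In \cite{Tsu}, semilinear fifth-order equations were
divided into a dispersive class and a parabolic class. The corresponding result for
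\eqref{Eqn:Main} is due to Roy \cite{Roy}, whose proof is the only one we know of.
Our purpose is to give a simpler one.

The statements involve the following quantities. Let
$[h]_{ave}:=\frac1{2\pi}\int_0^{2\pi}h\,dx$ and
\[
a(f,t):=\p_{\omega_3}F(\vec f,t),\qquad b(f,t):=\p_{\omega_2}F(\vec f,t),\qquad
\delta(f,t):=\min_{\T}|a(f,t)|.
\]
When $\delta(f,t)>0$, let\footnote{In \cite{Roy}, $Q$ is written with $b+6\p_xa$ in
place of $b$. This gives the same function, since $\p_xa/a=\p_x\log|a|$ has average
zero.}
\[
Q(f,t):=a(f,t)\left[\frac{b(f,t)}{a(f,t)}\right]_{ave},\qquad
\delta'(f,t):=\min_{\T}|Q(f,t)|.
\]
The admissible states at time $t$ are
\begin{align*}
\cP_k(t)&:=\{f\in H^k:\ \delta(f,t)>0\},\\
\cP_{\pm,k}(t)&:=\{f\in\cP_k(t):\ \pm Q(f,t)>0\text{ on }\T\}.
\end{align*}
The equation is of \emph{non-parabolic resonance type} if $Q(f,t)=0$ whenever $f$ is
smooth and $\delta(f,t)>0$. This is the case for the KdV equation, where $b=0$, and
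for $\p_tu=\p_x^3(u^2)+\p_x(u^2)$, where $b/a=3\p_x\log|f|$. By contrast,
$\p_tu=\p_x^3u+(\frac12+\sin x)\p_x^2u$ has $Q=\frac12$, although $b$ changes sign.

The main theorem is the following.

\begin{thm}\label{Thm:Diff}
Let $k\geq k_0\geq8$ be real numbers.
\begin{enumerate}
\item \emph{(Local existence and parabolic smoothing)} For each
$\phi\in\cP_{+,k}(0)$ there are a time
$T=T(\|\phi\|_{H^{k_0}},\delta(\phi,0),\delta'(\phi,0))>0$ and a solution
$u\in\cC([0,T],H^k)$ with $u(0)=\phi$ and $u(t)\in\cP_{+,k}(t)$ on $[0,T]$. This
solution belongs to $\cC^\infty((0,T]\times\T)$.
\item \emph{(Uniqueness)} Let $\breve T>0$. Two solutions
$u_1,u_2\in\cC([0,\breve T],H^k)$ with the same initial value coincide, provided
that $u_1(t)\in\cP_{+,k}(t)$ on $[0,\breve T]$.
\item \emph{(Continuous dependence)} Let $\phi,T,u$ be as in \emph{(1)} and let
$\phi_j\to\phi$ in $H^k$. For large $j$ there is a unique solution
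$u_j\in\cC([0,T],H^k)$ with $u_j(0)=\phi_j$. It satisfies $u_j(t)\in\cP_{+,k}(t)$ on
$[0,T]$, and $u_j\to u$ in $\cC([0,T],H^k)$.
\end{enumerate}
The same statements hold with $\cP_{-,k}$, $[-T,0]$, $[-T,0)$, $[-\breve T,0]$ in
place of $\cP_{+,k}$, $[0,T]$, $(0,T]$, $[0,\breve T]$.
\end{thm}

Smoothing in one direction of time rules out solutions in the other.

\begin{cor}\label{Cor:Diff}
Let $k\geq8$ and $\breve T>0$. If $\phi\in\cP_{+,k}(0)$ (resp.\
$\phi\in\cP_{-,k}(0)$) is not $\cC^\infty$, then no solution in
$\cC([-\breve T,0],H^k)$ (resp.\ $\cC([0,\breve T],H^k)$) takes the value $\phi$ at
$t=0$.
\end{cor}

The second theorem covers the dispersive case.

\begin{thm}\label{Thm:Disp}
Let $k\geq k_0\geq8$ and let \eqref{Eqn:Main} be of non-parabolic resonance type.
Then statements \emph{(1)--(3)} of Theorem \ref{Thm:Diff}, except for the smoothing,
hold with $\cP_k$, $[-T,T]$, $[-\breve T,\breve T]$ in place of $\cP_{+,k}$, $[0,T]$,
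$[0,\breve T]$, and with $T=T(\|\phi\|_{H^{k_0}},\delta(\phi,0))$.
\end{thm}

\begin{rem}
These are Theorem 1.1, Corollary 1.2 and Theorem 1.3 of \cite{Roy}, with weaker
hypotheses in two places. There $k_0>\frac{19}{2}$, and uniqueness requires both
solutions to be admissible.
\end{rem}

\begin{rem}
As worded in \cite{Roy}, the definition of non-parabolic resonance type tests only
those $f$ with $\delta(f,t)>0$ for \emph{every} real $t$; a footnote there extends
it to all nondegenerate data. If $\p_{\omega_3}F$ does not depend on $t$, this is our
definition. In general the literal wording is too weak for Theorem \ref{Thm:Disp}.
Indeed, it holds vacuously for $\p_tu=(1-t)\p_x^3u+\p_x^2u$, whose solutions satisfy
$|\hat u(t,\xi)|=e^{-t\xi^2}|\hat u(0,\xi)|$. Theorem \ref{Thm:Diff} and Corollary
\ref{Cor:Diff} make no assumption on the type and are not affected.
\end{rem}

\noindent\underline{Reduction to positive times}. Reversing time replaces
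$F(\cdot,t)$ with $-F(\cdot,-t)$, and hence $Q(f,t)$ with $-Q(f,-t)$. So we prove the
two theorems only for $t\geq0$, and the corollary only for $\cP_{+,k}$.

\medskip

We now explain where the simplification comes from. In \cite{Roy} the equation is
regularized by $\epsilon\p_x^4$, and $\p_x^6u$ is multiplied by a gauge function
$\Phi_k$ that depends on $u$. The product is estimated in $H^{k-6}$, and so is the
difference of two such products. This requires fractional Leibniz expansions, Sobolev
bounds for $\Phi_k$ and $\p_t\Phi_k$, and Sobolev bounds for the differences of the
resulting coefficients. These estimates make up most of that paper. We keep the
regularization and the gauge function, but need none of these estimates, for three
reasons.

First, the gauge enters only as a weight in an $L^2$ norm (Proposition
\ref{Prop:Lin}). Whatever the value of $k$, the weight is differentiated at most four
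times, and only its sup norms matter. Applied to $\p_x^nu$ with $n$ an integer, this
gives one differential inequality, which yields the lifespan, the higher-order bounds
and the smoothing (Proposition \ref{Prop:Unif}).

Second, the difference $z$ of two solutions is estimated only in $L^2$ (Section
\ref{Sec:Difference}). We linearize at one of the solutions and use its weight. The
Taylor remainder contains three derivatives of $z$, but it is quadratic, and
$\|z\|_{H^4}^2\leq\|z\|_{L^2}\|z\|_{H^8}$. It is therefore a harmless source term,
and two gauges are never compared.

Third, non-integer regularity, continuity in time and continuity in the data all
follow from one bound on the high frequencies of the solution. It is obtained by
integrating the previous estimates in the regularization parameter (Section
\ref{Sec:Proof}).

The tools themselves are known. Gauge transformations of this kind go back to Hayashi
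and Ozawa \cite{HO}. Our weight is $g_n^{-2}$ in the notation of Ambrose and Wright
\cite{AW}, and equals Roy's $\Phi_n^2$ up to a factor independent of $x$. Proposition
\ref{Prop:Lin} is a periodic version of the linear estimate in \cite{AAW}, where the
$H^4$ norm and a higher norm are also tracked separately. Regularizing the data and
the equation together is due to Bona and Smith \cite{BSm}. Interpolating a quadratic
error is familiar from Nash--Moser iteration, and our smoothing argument is of the
type introduced by Nash \cite{Nash}. The third step is a case of nonlinear
interpolation \cite{Tar,BSc}. That a weak Lipschitz bound and a tame bound imply
continuity of a quasilinear flow is explained in \cite{IT} and proved abstractly in
\cite{ABITZ}; we prove the case we need directly. The corollary is deduced as in
\cite{Tsu,Roy}. No result of these papers is used below.

\section{Notation}\label{Sec:Notation}

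We abbreviate $\|f\|:=\|f\|_{H^0}$ and $\int f:=[f]_{ave}$, so that
$\|f\|^2=\int f^2$. Integrals with endpoints are ordinary integrals. The subscripts
$x$ and $t$ denote derivatives. For real $N\geq1$, $\Pi_N$ is the projection onto the
frequencies $\jp{\xi}\leq N$, and $\Pi_N^\perp:=1-\Pi_N$.

Constants may depend on $F$, but only through upper bounds for $F$ and its
derivatives on bounded sets. Outside Section \ref{Sec:Regul}, they do not depend on
the regularization parameter $\epsilon$.

Let $\delta(f,t)>0$, and write $a,b,Q$ for $a(f,t),b(f,t),Q(f,t)$. For an integer
$n\geq0$, the gauge weight is the positive periodic function
\begin{equation}\label{Eqn:Weight}
w_n=w_n(f,t):=|a|^{\frac{2n}{3}-1}
\exp\left(\frac23\int_0^x\Big(\frac ba-\Big[\frac ba\Big]_{ave}\Big)\,dx'\right).
\end{equation}
Taking the logarithmic derivative of $|a|w_n$ gives
\begin{equation}\label{Eqn:Key}
(b+na_x)\,w_n-\tfrac32(aw_n)_x=Q\,w_n .
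\end{equation}

We use the embedding $H^{j+1}\subset\cC^j$, the fact that $H^j$ is an algebra for
integers $j\geq1$, and H\"older's inequality in the form
\begin{equation}\label{Eqn:Interp}
\|f\|_{H^{(1-\theta)r+\theta s}}\leq\|f\|_{H^r}^{1-\theta}\|f\|_{H^s}^{\theta},
\qquad0\leq\theta\leq1 .
\end{equation}
We also recall a standard fact about composition.

\begin{lem}\label{Lem:Comp}
For each integer $s\geq4$, the map $(f,t)\mapsto F(\vec f,t)$ is bounded and
Lipschitz from bounded subsets of $H^s\times\R$ into $H^{s-3}$.
\end{lem}

\begin{proof}
For any smooth $G$, we have
\[
\p_x[G(\vec f,t)]=(\p_xG)(\vec f,t)
+\sum_{j=0}^3(\p_{\omega_j}G)(\vec f,t)\,\p_x^{j+1}f .
\]
This bounds $G(\vec f,t)$ in $H^{s-3}$, first for $s=4$ because $H^4\subset\cC^3$,
and then for all $s$ by induction and the algebra property. The Lipschitz bound
follows from the mean value formula, on taking for $G$ the first derivatives of $F$.
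\end{proof}

\section{Preliminary lemmas}\label{Sec:Prelim}

The first two lemmas show that derivatives and differences of solutions obey linear
equations of the same form. In both, $a=a(f,t)$ and $b=b(f,t)$.

\begin{lem}\label{Lem:Deriv}
Let $n\geq8$ be an integer, let $f\in H^{n+3}$, and let $\|f\|_{H^8},|t|\leq M$. Then
\[
\p_x^n[F(\vec f,t)]=a\,\p_x^{n+3}f+(b+na_x)\,\p_x^{n+2}f+c\,\p_x^{n+1}f+g,
\]
where $\|c\|_{\cC^1}\leq C$ and $\|g\|\leq C(1+\|f\|_{H^n})$, with $C=C(n,M)$.
\end{lem}

\begin{proof}
By induction on the number of derivatives, the left side is a finite sum of terms
\[
G(\vec f,t)\prod_{i}\p_x^{m_i}f,\qquad G\text{ smooth},\quad m_i\geq4,\quad
\sum_i(m_i-3)\leq n,
\]
where the product may be empty. If one factor has order greater than $n$, then that
order is at most $n+3$ and the other factors have order at most $5$. These terms
therefore add up to $c_3\p_x^{n+3}f+c_2\p_x^{n+2}f+c\,\p_x^{n+1}f$, with coefficients
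that involve at most five derivatives of $f$. In particular $\|c\|_{\cC^1}\leq C$.

To identify $c_3$ and $c_2$, replace $f$ with $f+\sigma h$ and differentiate at
$\sigma=0$. The left side becomes $\p_x^n(ah_{xxx}+bh_{xx}+\cdots)$. Comparing the
coefficients of $\p_x^{n+3}h$ and $\p_x^{n+2}h$ gives $c_3=a$ and $c_2=b+na_x$.

The remaining terms, in which all $m_i\leq n$, make up $g$. In such a term,
$G(\vec f,t)$ and the factors of order at most $7$ are bounded in $L^\infty$. If at
most one other factor is present, the required bound is immediate. Suppose that there
are $r\geq2$ factors of order $m_i\geq8$. Summing over these factors,
\[
\sum(m_i-7)\leq n-4r\leq n-8 .
\]
Thus the numbers $\theta_i:=(m_i-7)/(n-8)$ are positive and have sum at most $1$. By
\eqref{Eqn:Interp} between $H^8$ and $H^n$,
\[
\|\p_x^{m_i}f\|_{L^\infty}\leq C\|f\|_{H^{m_i+1}}\leq C\|f\|_{H^n}^{\theta_i},
\]
so the term is bounded by $C(1+\|f\|_{H^n})$.
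\end{proof}

\begin{lem}\label{Lem:Taylor}
Let $\|f\|_{H^8},\|h\|_{H^8},|t|\leq M$ and $z:=h-f$. Then
\[
F(\vec h,t)-F(\vec f,t)=a\,z_{xxx}+b\,z_{xx}+c\,z_x+g,
\]
where $\|c\|_{\cC^1}\leq C$ and $\|g\|\leq C\|z\|$, with $C=C(M)$.
\end{lem}

\begin{proof}
Take $c:=\p_{\omega_1}F(\vec f,t)$. Taylor's formula gives
$|g|\leq C|z|+C\|z\|_{\cC^3}^2$ pointwise, and
\[
\|z\|_{\cC^3}^2\leq C\|z\|_{H^4}^2\leq C\|z\|\,\|z\|_{H^8}\leq2CM\|z\| .\qedhere
\]
\end{proof}

Next we check that the sign conditions are stable. For $R,\lambda>0$ and
$\kappa\geq0$, let
\[
\cD=\cD(R,\lambda,\kappa):=\{\phi:\ \|\phi\|_{H^8}\leq R,\ \
|a(\phi,0)|\geq2\lambda,\ \ Q(\phi,0)\geq2\kappa\}.
\]
Whenever $\cD$ appears, we assume that either $\kappa>0$, or $\kappa=0$ and
\eqref{Eqn:Main} is of non-parabolic resonance type. This lets us prove both theorems
at once.

\begin{lem}\label{Lem:Open}
As maps with values in $\cC^0$, $a$ is Lipschitz on bounded subsets of
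$H^4\times\R$, and $Q$ is Lipschitz on bounded subsets where $\delta\geq\lambda$. For
an equation of non-parabolic resonance type, $Q(f,t)=0$ for all $f\in\cP_4(t)$.
Consequently there is $\eta=\eta(R,\lambda,\kappa)\in(0,1]$ such that, for all
$\phi\in\cD$,
\[
\|f-\phi\|_{H^4}+|t|\leq\eta\quad\Longrightarrow\quad
|a(f,t)|\geq\lambda\ \text{ and }\ Q(f,t)\geq\kappa .
\]
\end{lem}

\begin{proof}
Since $H^4\subset\cC^3$, both $a$ and $b$ are Lipschitz on bounded sets. Hence so is
$Q=a[b/a]_{ave}$ where $|a|\geq\lambda$. The second statement follows by density of
smooth functions. For the last one, choose $\eta$ so that $a$ varies by at most
$\lambda$ and, if $\kappa>0$, so that $Q$ varies by at most $\kappa$.
\end{proof}

\section{Regularized problem: local existence}\label{Sec:Regul}

For $0\leq\epsilon\leq1$ consider
\begin{equation}\label{Eqn:Reg}
u_t+\epsilon u_{xxxx}=F(\vec u,t).
\end{equation}
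By Lemma \ref{Lem:Comp}, a solution $u\in\cC([0,T],H^8)$ lies in $\cC^1([0,T],H^4)$,
and
\begin{equation}\label{Eqn:ut}
\|u_t(t)\|_{H^4}\leq C(M)\qquad\text{if }\ \|u(t)\|_{H^8},\,t\leq M .
\end{equation}

\begin{prop}\label{Prop:Reg}
Let $0<\epsilon\leq1$ and $\psi\in\cC^\infty(\T)$. There are $T^*\in(0,\infty]$ and a
solution $u\in\cC^\infty([0,T^*)\times\T)$ of \eqref{Eqn:Reg} with $u(0)=\psi$, such
that $\|u(t)\|_{H^8}$ is unbounded if $T^*<\infty$.
\end{prop}

\begin{proof}
Let $s\geq11$ be an integer. For $0<t\leq1$, the multiplier $e^{-\epsilon t\p_x^4}$
maps $H^{s-3}$ to $H^s$ with norm at most $C(\epsilon t)^{-3/4}$, which is integrable
in $t$. By Lemma \ref{Lem:Comp}, the contraction principle therefore solves
\[
u(t)=e^{-\epsilon(t-t_0)\p_x^4}u(t_0)
+\int_{t_0}^te^{-\epsilon(t-t')\p_x^4}F(\vec u(t'),t')\,dt'
\]
in $H^s$, for a time that depends only on $\epsilon$, $s$ and bounds for $t_0$ and
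$\|u(t_0)\|_{H^s}$. We obtain a unique maximal solution in $\cC([0,T_s),H^s)$, whose
$H^s$ norm is unbounded if $T_s<\infty$.

Suppose that $T_s<\infty$ and that the $H^8$ norm stays bounded. Lemma
\ref{Lem:Deriv} with $n=s-3$ gives $\|F(\vec u,t)\|_{H^{s-3}}\leq C(1+\|u\|_{H^s})$.
Hence, for $t_0$ near $T_s$, the function $y(t):=\sup_{[t_0,t]}\|u\|_{H^s}$ satisfies
\[
y(t)\leq y(t_0)+C(T_s-t_0)^{1/4}(1+y(t)).
\]
Choosing $t_0$ with $C(T_s-t_0)^{1/4}\leq\frac12$ shows that $y$ is bounded, a
contradiction. So the $H^8$ norm is unbounded if $T_s<\infty$. In particular
$T_s=T_{11}=:T^*$ for all $s$. Smoothness in $t$ follows from the equation.
\end{proof}

\section{Gauged energy estimates}\label{Sec:Energy}

\subsection{A general estimate}

Let $M,\lambda>0$ and $\kappa\geq0$. We call a solution $u\in\cC([0,T],H^8)$ of
\eqref{Eqn:Reg}, with $0\leq\epsilon\leq1$, \emph{$(M,\lambda,\kappa)$-controlled} if
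$T\leq M$ and, on $[0,T]$,
\begin{equation}\label{Eqn:Control}
\|u(t)\|_{H^8}\leq M,\qquad|a(u(t),t)|\geq\lambda,\qquad Q(u(t),t)\geq\kappa .
\end{equation}
In this section and the next, $a$, $b$, $Q$ and $w_n$ are evaluated at $(u(t),t)$.

\begin{prop}\label{Prop:Lin}
Let $u$ be $(M,\lambda,\kappa)$-controlled and let $n\geq0$ be an integer. Suppose
that $v\in\cC([0,T],H^4)\cap\cC^1([0,T],L^2)$ satisfies
\begin{equation}\label{Eqn:Lin}
v_t+\epsilon v_{xxxx}=a\,v_{xxx}+(b+na_x)\,v_{xx}+c\,v_x+g,
\end{equation}
with $\|c(t)\|_{\cC^1}\leq K$. Then, with $C=C(n,M,\lambda,K)$,
\[
\frac d{dt}\int w_nv^2+2\kappa\int w_nv_x^2\leq C\left(\|v\|^2+\|g\|^2\right).
\]
\end{prop}

\begin{proof}
Write $w:=w_n$ and $\beta:=b+na_x$. By \eqref{Eqn:Control} and \eqref{Eqn:ut}, $u$ is
bounded in $\cC^7$ and $u_t$ is bounded in $\cC^3$. Hence $a$, $b$, $w$ are bounded in
$\cC^4$, and $w_t$, $1/w$ are bounded in $\cC^0$. Integrating by parts, we get
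\begin{align*}
\frac d{dt}\int wv^2
={}&\int\big(3(aw)_x-2\beta w\big)v_x^2
+\epsilon\int\big(4w_{xx}v_x^2-2wv_{xx}^2\big)\\
&+\int\big(w_t-\epsilon w_{xxxx}-(aw)_{xxx}+(\beta w)_{xx}-(cw)_x\big)v^2
+2\int wvg .
\end{align*}
By \eqref{Eqn:Key}, the first integral equals $-2\int Qwv_x^2$, which is at most
$-2\kappa\int wv_x^2$. The second is at most $C\|v\|^2$, because
\[
\int4w_{xx}v_x^2\leq C\|v_x\|^2\leq C\|v\|\,\|v_{xx}\|
\leq2\int wv_{xx}^2+C\|v\|^2 .
\]
The last two are at most $C(\|v\|^2+\|g\|^2)$.
\end{proof}

\subsection{Uniform bounds and smoothing}

For an integer $n\geq8$, the gauged energy is
\[
E_n(f,t):=1+\int w_n(f,t)\,(\p_x^nf)^2 .
\]
If $\|f\|_{H^4}+|t|\leq R+1$ and $\delta(f,t)\geq\lambda$, then \eqref{Eqn:Weight} is
bounded above and below, and $\|f\|\leq R+1$. So in that case
\begin{equation}\label{Eqn:Equiv}
A_n^{-1}(1+\|f\|_{H^n}^2)\leq E_n(f,t)\leq A_n(1+\|f\|_{H^n}^2),
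\end{equation}
where $A_n\geq1$ depends only on $n$, $R$ and $\lambda$.

\begin{prop}\label{Prop:Unif}
There are $T,M>0$, depending only on $R,\lambda,\kappa$, with the following property.
Let $\phi\in\cD$, let $0<\epsilon\leq1$, and let $\psi$ be smooth with
$\|\psi\|_{H^8}\leq R$ and $\|\psi-\phi\|_{H^4}\leq\eta/2$. Then the solution $u$ of
Proposition \ref{Prop:Reg} exists and is $(M,\lambda,\kappa)$-controlled on $[0,T]$.
Moreover, for every integer $n\geq8$ and $0\leq t\leq T$,
\begin{align}
\|u(t)\|_{H^n}&\leq C(1+\|\psi\|_{H^n}),\label{Eqn:Tame}\\
t^{n/2}\|u(t)\|_{H^n}&\leq C\qquad\text{if }\kappa>0,\label{Eqn:Smooth}
\end{align}
with $C=C(n,R,\lambda,\kappa)$.
\end{prop}

\begin{proof}
Set $M:=2A_8(1+R)$. Consider an interval $[0,T']\subset[0,T^*)$ on which
\begin{equation}\label{Eqn:Boot}
\|u(t)\|_{H^8}\leq M,\qquad\|u(t)-\phi\|_{H^4}+t\leq\eta .
\end{equation}
Both inequalities are strict at $t=0$. On $[0,T']$ the solution is controlled, by
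Lemma \ref{Lem:Open}, and \eqref{Eqn:Equiv} applies. By Lemma \ref{Lem:Deriv},
$v:=\p_x^nu$ solves \eqref{Eqn:Lin} with $\|g\|\leq C(1+\|u\|_{H^n})$. Writing $E_n$
for $E_n(u(t),t)$, we deduce from Proposition \ref{Prop:Lin} that
\begin{equation}\label{Eqn:En}
E_n'+2\kappa D_n\leq C_nE_n,\qquad D_n:=\int w_n(\p_x^{n+1}u)^2,
\end{equation}
where $C_n$ depends only on $n,R,\lambda$. Gronwall's inequality for $n=8$ and
\eqref{Eqn:ut} now give
\begin{gather*}
\|u(t)\|_{H^8}^2\leq A_8^2e^{C_8t}(1+R^2)\leq\tfrac14e^{C_8t}M^2,\\
\|u(t)-\phi\|_{H^4}+t\leq\tfrac12\eta+C't,
\end{gather*}
with $C'=C'(M)$. Fix $T\in(0,1]$ with $e^{C_8T}\leq2$ and $C'T\leq\eta/4$. Then
\eqref{Eqn:Boot} holds strictly for $t\leq\min(T,T')$. By continuity it holds on all
of $[0,T]\cap[0,T^*)$, so $T^*>T$ by Proposition \ref{Prop:Reg}. Thus \eqref{Eqn:En}
holds on $[0,T]$ for every $n\geq8$, and Gronwall's inequality gives
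\eqref{Eqn:Tame}.

Let $\kappa>0$. H\"older's inequality for the Fourier coefficients gives
$\|\p_x^nu\|^{n+1}\leq\|u\|\,\|\p_x^{n+1}u\|^n$, so $E_n^{1+1/n}\leq C(1+D_n)$. Since
$E_n\geq1$, \eqref{Eqn:En} implies
\[
E_n'\leq CE_n-\gamma E_n^{1+1/n}
\]
for some $C,\gamma>0$ that depend only on $n,R,\lambda,\kappa$. Then
$y:=e^{-Ct}E_n$ satisfies $y'\leq-\gamma y^{1+1/n}$, that is,
$(y^{-1/n})'\geq\gamma/n$. Hence $y(t)\leq(n/(\gamma t))^n$, which proves
\eqref{Eqn:Smooth}.
\end{proof}

\section{Gauged energy estimate for a difference of solutions}
\label{Sec:Difference}

In the next proposition the sign conditions are imposed on one solution only.

\begin{prop}\label{Prop:Difference}
Let $u,\tilde u\in\cC([0,T],H^8)$ solve \eqref{Eqn:Reg} with parameters
$\epsilon,\tilde\epsilon\in[0,1]$. Suppose that $u$ is
$(M,\lambda,\kappa)$-controlled and that $\|\tilde u(t)\|_{H^8}\leq M$ on $[0,T]$.
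Then, with $C=C(M,\lambda)$,
\[
\sup_{[0,T]}\|\tilde u-u\|
\leq C\big(\|\tilde u(0)-u(0)\|+|\tilde\epsilon-\epsilon|\big).
\]
\end{prop}

\begin{proof}
The difference $z:=\tilde u-u$ satisfies
\[
z_t+\epsilon z_{xxxx}
=F(\vec{\tilde u},t)-F(\vec u,t)+(\epsilon-\tilde\epsilon)\,\tilde u_{xxxx}.
\]
By Lemma \ref{Lem:Taylor}, this is \eqref{Eqn:Lin} with $n=0$ and
$\|g\|\leq C(\|z\|+|\tilde\epsilon-\epsilon|)$. As $w_0$ is bounded above and below,
Proposition \ref{Prop:Lin} gives
\[
\frac d{dt}\int w_0z^2\leq C\int w_0z^2+C|\tilde\epsilon-\epsilon|^2 ,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorems \ref{Thm:Diff} and \ref{Thm:Disp}}\label{Sec:Proof}

Given $\phi$ as in either theorem, choose
\begin{equation}\label{Eqn:Choice}
R:=\|\phi\|_{H^{k_0}}+1,\qquad\lambda:=\tfrac14\delta(\phi,0),\qquad
\kappa:=\tfrac14\delta'(\phi,0).
\end{equation}
Thus $\kappa>0$ in Theorem \ref{Thm:Diff} and $\kappa=0$ in Theorem \ref{Thm:Disp}. By
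Lemma \ref{Lem:Open}, $\cD$ contains an $H^k$ neighborhood of $\phi$. Let $T,M$ be
given by Proposition \ref{Prop:Unif}; then $T$ has the stated dependence. We keep
these numbers fixed, and from now on $\phi$ is any element of $\cD\cap H^k$. We also
fix an integer $m>k$. Constants may depend on $R,\lambda,\kappa,k,m$.

\medskip\noindent\underline{Construction of the solution}.
Choose $N_0\geq1$ with $N_0^{-4}R\leq\eta/2$. For real $N\geq N_0$, Proposition
\ref{Prop:Unif} applies with $\psi:=\Pi_N\phi$ and $\epsilon:=N^{-m}$. Call the
resulting solution $u^N$. By Proposition \ref{Prop:Difference}, for $N'\geq N$,
\begin{equation}\label{Eqn:Cauchy}
\sup_{[0,T]}\|u^{N'}-u^N\|\leq C\big(\|\Pi_N^\perp\phi\|+N^{-m}\big).
\end{equation}
The $u^N$ are bounded in $H^8$, so by \eqref{Eqn:Interp} they converge in
$\cC([0,T],H^4)$ to some $u$ as $N\to\infty$. It follows that
$F(\vec u^N,t)\to F(\vec u,t)$ and $N^{-m}\p_x^4u^N\to0$ uniformly. Hence $u$
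satisfies \eqref{Eqn:Int} with $u(0)=\phi$. The bounds \eqref{Eqn:Control} and
\eqref{Eqn:Smooth} pass to the limit, by Fatou's lemma and Lemma \ref{Lem:Open}, and
\eqref{Eqn:Cauchy} holds with $u$ in place of $u^{N'}$.

\medskip\noindent\underline{The solution lies in $\cC([0,T],H^k)$}.
By \eqref{Eqn:Cauchy} and \eqref{Eqn:Tame} with $n=m$,
\begin{align*}
\|\Pi_N^\perp u(t)\|&\leq\|u(t)-u^N(t)\|+N^{-m}\|u^N(t)\|_{H^m}\\
&\leq C\big(\|\Pi_N^\perp\phi\|+N^{-m}\|\Pi_N\phi\|_{H^m}+N^{-m}\big).
\end{align*}
In terms of Fourier coefficients, this reads
\[
\sum_{\jp{\xi}>N}|\hat u(t,\xi)|^2
\leq C\sum_{\xi}\min\Big(1,\frac{\jp{\xi}}N\Big)^{2m}|\hat\phi(\xi)|^2+CN^{-2m}.
\]
Let $L\geq N_0$. Multiply by $N^{2k-1}$ and integrate over $N\geq L$. On the left, a
frequency with $\jp{\xi}>2L$ receives the weight
$\int_L^{\jp{\xi}}N^{2k-1}dN\geq\jp{\xi}^{2k}/(4k)$. On the right, since $0<k<m$,
\[
\int_L^\infty\min\Big(1,\frac{\jp{\xi}}N\Big)^{2m}N^{2k-1}\,dN
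\leq C\jp{\xi}^{2k}\min\Big(1,\frac{\jp{\xi}}L\Big)^{2(m-k)}.
\]
Therefore
\begin{equation}\label{Eqn:Tail}
\sup_{[0,T]}\|\Pi_{2L}^\perp u\|_{H^k}\leq C\big(\tau_L(\phi)+L^{k-m}\big),
\end{equation}
where
\[
\tau_L(\phi)^2:=\sum_\xi\min\Big(1,\frac{\jp{\xi}}L\Big)^{2(m-k)}
\jp{\xi}^{2k}|\hat\phi(\xi)|^2 .
\]
The norm $\tau_L$ is at most the $H^k$ norm, and $\tau_L(\phi)\to0$ as $L\to\infty$ by
dominated convergence. So the functions $\Pi_{2L}u$, which are continuous with values
in $H^k$, converge to $u$ in $H^k$ uniformly on $[0,T]$. Thus $u\in\cC([0,T],H^k)$.
By \eqref{Eqn:Control}, $u(t)\in\cP_k(t)$, and $u(t)\in\cP_{+,k}(t)$ if $\kappa>0$.

\medskip\noindent\underline{Parabolic smoothing}.
Let $\kappa>0$. By \eqref{Eqn:Smooth}, $u$ is locally bounded on $(0,T]$ with values
in every $H^n$. It is continuous in $L^2$, hence in every $H^n$ by
\eqref{Eqn:Interp}. Differentiating \eqref{Eqn:Main} repeatedly gives
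$u\in\cC^\infty((0,T]\times\T)$.

\medskip\noindent\underline{Uniqueness}.
Let $u_1,u_2$ be as in statement (2) of either theorem. By Lemma \ref{Lem:Open} and
the compactness of $[0,\breve T]$, there are $M',\lambda'>0$ such that $u_1$ is
$(M',\lambda',0)$-controlled and $\|u_2(t)\|_{H^8}\leq M'$. Proposition
\ref{Prop:Difference} with $\epsilon=\tilde\epsilon=0$ gives $u_1=u_2$.

\medskip\noindent\underline{Continuous dependence}.
Let $\phi_j\to\phi$ in $H^k$, as in statement (3). For large $j$ we have
$\phi_j\in\cD$, so the preceding steps provide a unique solution $u_j$ on $[0,T]$,
which is $(M,\lambda,\kappa)$-controlled. We estimate $\Pi_{2L}(u_j-u)$ by Proposition
\ref{Prop:Difference}, and $\Pi_{2L}^\perp u_j$ and $\Pi_{2L}^\perp u$ by
\eqref{Eqn:Tail}. Since $\tau_L(\phi_j)\leq\tau_L(\phi)+\|\phi_j-\phi\|_{H^k}$, we get
\[
\sup_{[0,T]}\|u_j-u\|_{H^k}
\leq C\big(L^k\|\phi_j-\phi\|_{H^k}+\tau_L(\phi)+L^{k-m}\big).
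\]
Let $j\to\infty$ and then $L\to\infty$. \qed

\section{Proof of Corollary \ref{Cor:Diff}}

Suppose that $u\in\cC([-\breve T,0],H^k)$ is a solution with
$u(0)=\phi\in\cP_{+,k}(0)$, and define $R,\lambda,\kappa$ by \eqref{Eqn:Choice}. The
translates $F_s(\cdot,t):=F(\cdot,t+s)$, $|s|\leq1$, and their derivatives obey
common bounds on bounded sets. So one time $T$ in Proposition \ref{Prop:Unif} serves
for all of them.

Take $s\in(-T,0)$ close to $0$. By Lemma \ref{Lem:Open}, $u(s)$ belongs to the set
$\cD$ associated with $F_s$. Section \ref{Sec:Proof} then provides a solution
$\tilde u$ of \eqref{Eqn:Main} on $[s,s+T]$ with $\tilde u(s)=u(s)$ and
$\tilde u(t)\in\cP_{+,k}(t)$, which is smooth for $t>s$. By uniqueness, $\tilde u=u$
on $[s,0]$. Hence $\phi=\tilde u(0)$ is $\cC^\infty$. \qed

\end{document}
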